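\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathsf F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\hl}[1]{|#1|_{\mathrm H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Kazhdan constants of random generating sets]{Kazhdan Constants of Random Generating Sets of Linear Groups}
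\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite linear group $\Gamma$ with Property $(T)$ is known to have generating sets, even of bounded size, with arbitrarily small Kazhdan constants.

We show that this is the typical behavior, and we find its exact exponential rate. Along the product replacement walk on generating $k$-tuples, the Kazhdan constant at time $t$ is almost surely $e^{-\gamma_kt+o(t)}$, where $\gamma_k>0$ does not depend on $\Gamma$. The walk may start at any tuple with a Zariski dense proper subtuple, and at any tuple whatsoever if $\Gamma\leq\GL_n$ and $k\geq7n$. The statement fails for generating pairs.
\end{abstract}

\maketitle

\section{Introduction}

For a group $\Gamma$ and a finite generating set or tuple $S$, write
\[
\kappa(\Gamma,S)=\inf_{(\sigma,\xi)}\ \max_{s\in S}\|\sigma(s)\xi-\xi\|,
\]
where $\sigma$ runs over the unitary representations without nonzero invariant vectors and $\xi$ over their unit vectors. Property~$(T)$ is the positivity of this \emph{Kazhdan constant}. Its infimum over all $S$ is denoted by $\kappa_{\mathrm u}(\Gamma)$.

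Lubotzky asked whether Property~$(T)$ forces $\kappa_{\mathrm u}(\Gamma)>0$. Counterexamples were found by Gelander and \.Zuk \cite{GZ} and by Osin \cite{Osin}, while Osin and Sonkin \cite{OS} produced infinite groups for which the inequality holds. Recently Lubotzky and Yao \cite{LY} proved that $\kappa_{\mathrm u}(\Gamma)=0$ for every infinite finitely generated linear group, using generating sets of unbounded size. Yao \cite{Yao} then showed that pairs suffice for $\SL_n(\mathbb Z)$. Gelander, Lubotzky and Yao \cite{GLY} showed that $d(\Gamma)+2$ elements suffice in general, where $d(\Gamma)$ is the least number of generators, and asked whether $d(\Gamma)$ do.

The generating sets in these papers are built for the purpose. Here we determine what happens for typical ones. The standard way to sample generating $k$-tuples is the \emph{product replacement walk} \cite{CLMNO,LP}: at each step one replaces an entry $s_i$ by $s_is_j^{\pm1}$ or $s_j^{\pm1}s_i$, with $j\neq i$, choosing uniformly among these $4k(k-1)$ \emph{Nielsen moves}.

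\begin{theorem}\label{thm:main}
For every $k\geq3$ there is a number $\gamma_k$, with $\frac1{9k}<\gamma_k<\frac1k$, for which the following holds. Let $F$ be a field, let $\Gamma\leq\GL_n(F)$ be an infinite group with Property~$(T)$, and let $S$ be a generating $k$-tuple. Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item some $k-1$ entries of $S$ generate a Zariski dense subgroup of $\Gamma$, or
\item $k\geq7n$.
\end{enumerate}
Then the product replacement walk $(S_t)$ started at $S$ satisfies, almost surely,
\[
\lim_{t\to\infty}\frac1t\log\kappa(\Gamma,S_t)=-\gamma_k .
\]
\end{theorem}

Without Property~$(T)$ every Kazhdan constant is zero, and (a) holds for any generating tuple with one extra entry appended. So Theorem~\ref{thm:main} contains the equality $\kappa_{\mathrm u}(\Gamma)=0$ of \cite{LY} and the bound of \cite{GLY} for linear groups, with $d(\Gamma)+1$ in place of $d(\Gamma)+2$. It also answers the question of \cite{GLY} when $d(\Gamma)\geq7n$, or when some generating $d(\Gamma)$-tuple satisfies (a).

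The proof gives more than the exponent. We define numbers $D_t$ that depend only on the sequence of moves, and not on $\Gamma$ or $S$, and show that almost surely there is a random $C<\infty$ with
\begin{equation}\label{eq:two-sided}
\frac{\kappa(\Gamma,S)}{D_t}\leq\kappa(\Gamma,S_t)\leq\frac{C\sqrt t}{D_t}
\qquad(t\geq1).
\end{equation}
The same proof applies to any group with Property~$(T)$ that has an infinite linear quotient in which (a) or (b) holds.

Some hypothesis on the tuple is needed. In Proposition~\ref{prop:pair} we construct an infinite linear group with Property~$(T)$ and a generating pair for which $\kappa(\Gamma,S_t)$ is constant. We have not been able to decide whether (a) can be dropped when $3\leq k<7n$. This is closely related to analogues of Wiegold's conjecture for algebraic groups; see \cite{CV}. In particular, we do not settle the question of \cite{GLY} in full. Also, our representations are infinite-dimensional, so unlike \cite{LY} we obtain nothing about finite quotients.

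The idea of the proof is that the Kazhdan constant is small as soon as all relations among the generators share a long subword. An argument with heights shows that, wherever the walk is, boundedly many moves lead to a tuple all of whose relations contain a prescribed power of one generator. The walk therefore meets such a tuple. With high probability the later moves stretch this common subword as fast as they stretch anything, and this makes the two bounds in \eqref{eq:two-sided} match.

Several ingredients come from earlier work. Quasi-regular representations on cosets of free subgroups were used for this problem in \cite{Osin,Yao,GLY}, and \cite{GLY} also multiplies generators on both sides by powers of proximal elements. Escape from subvarieties and uniform ping-pong go back to \cite{EMO,BG08}. Our information about random automorphisms comes from Horbez's theorem \cite{Horbez}.

Section~2 contains the two estimates for Kazhdan constants, and Section~3 studies random automorphisms of free groups. Section~4 provides the arithmetic input. Section~5 treats long tuples and generating pairs, and Theorem~\ref{thm:main} is proved in Section~6.

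\section{Cocycles and unavoidable words}

Let $\F$ be the free group on $x_1,\ldots,x_k$, and put
\[
a=x_k,\qquad A=\langle x_1,\ldots,x_{k-1}\rangle .
\]
We identify a generating $k$-tuple of $\Gamma$ with an epimorphism $\rho:\F\to\Gamma$, and write $\kappa(\rho)$ for its Kazhdan constant. A Nielsen move replaces $\rho$ by $\rho\theta$ for an automorphism $\theta$ of $\F$. These automorphisms generate the subgroup $\SAut(\F)$ of index two in $\Aut(\F)$.

A \emph{cocycle} is a map $b$ from $\F$ to a real Hilbert space with $b(gh)=b(g)+\sigma(g)b(h)$ for some orthogonal representation $\sigma$. Put
\[
\hl g=\sup\{\|b(g)\|: b\text{ is a cocycle and }\|b(x_i)\|\leq1\text{ for all }i\}.
\]
This function is symmetric and subadditive. It satisfies $\sqrt{|g|}\leq\hl g\leq|g|$, where $|g|$ is the word length; the first inequality comes from the usual cocycle in $\ell^2$ of the edges of the Cayley tree. For $\alpha\in\Aut(\F)$ put
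\[
D(\alpha)=\min_{h\in\F}\ \max_i\ \hl{h\alpha(x_i)h^{-1}} .
\]
Since $b\circ\alpha$ is a cocycle whenever $b$ is, we have $\hl{\alpha(g)}\leq\hl g\max_i\hl{\alpha(x_i)}$. Hence
\begin{equation}\label{eq:submult}
D(\alpha\alpha')\leq D(\alpha)D(\alpha').
\end{equation}

\begin{lemma}[Lower bound]\label{lem:lower}
We have $\kappa(\rho\alpha^{-1})\geq\kappa(\rho)/D(\alpha)$ for all $\rho$ and $\alpha$.
\end{lemma}

\begin{proof}
Put $\rho'=\rho\alpha^{-1}$, and let $h$ attain the minimum defining $D(\alpha)$. Let $\sigma$ be a unitary representation of $\Gamma$, and suppose that each $\rho'(x_i)$ moves a unit vector $\xi$ by at most $\varepsilon$. The cocycle $g\mapsto\sigma(\rho'(g))\xi-\xi$ shows that each $\rho'(h)\rho(x_i)\rho'(h)^{-1}$ moves $\xi$ by at most $\varepsilon D(\alpha)$. So each $\rho(x_i)$ moves $\sigma(\rho'(h))^{-1}\xi$ by at most $\varepsilon D(\alpha)$.
\end{proof}

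\begin{definition}
A reduced word $u$ is \emph{unavoidable} for $\rho$ if it can be read, in one of the two directions, on the axis in the Cayley tree of every nontrivial element of $\ker\rho$.
\end{definition}

A word that is unavoidable for the composition of $\rho$ with a homomorphism is also unavoidable for $\rho$.

\begin{proposition}[Upper bound]\label{prop:upper}
Let $\Gamma$ be an infinite group with Property~$(T)$, and let $u$ be unavoidable for $\rho:\F\twoheadrightarrow\Gamma$. If $\hl u\geq4$, then
\[
\kappa(\rho)\leq\frac{26\sqrt{\log\hl u}}{\hl u}.
\]
\end{proposition}

\begin{proof}
Put $L=\hl u/2$ and $\varepsilon=13\sqrt{\log L}/L$. We show that $\kappa(\rho)\leq\varepsilon$.

\emph{Step 1: a measurable model.} Choose a cocycle $b:\F\to\cH$, for a representation $\sigma$ on a separable space, with $\|b(x_i)\|\leq1$ and $\|b(u)\|=L$. The Gaussian construction (see \cite{CW} and \cite[Appendix~A.7]{BHV}) gives a measure-preserving right action of $\F$ on a probability space $Y$, and a linear map $\xi\mapsto\widehat\xi$ from $\cH$ to random variables on $Y$. Here $\widehat\xi$ is centered Gaussian of variance $\|\xi\|^2$, and $\widehat{\sigma(g)\xi}(y)=\widehat\xi(yg)$. Then
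\[
(y,r)g=\bigl(yg,\ r+\widehat{b(g)}(y)\bigr)
\]
is a measure-preserving action on $Y\times\mathbb R$.

Let $f_0(y,r)=\sqrt{2/L}\cos(\pi r/L)$ for $|r|<L/2$, and $f_0=0$ elsewhere. This is a unit vector whose $r$-derivative has norm $\pi/L$. Therefore $\|x_if_0-f_0\|\leq\pi/L$. Put $p=\lceil6\log L\rceil$, let $\F$ act diagonally on $(Z,\nu)=(Y\times\mathbb R)^p$, and let $f_1=f_0^{\otimes p}$. As $1-c^p\leq p(1-c)$ for $0\leq c\leq1$, we get $\|x_if_1-f_1\|\leq\pi\sqrt p/L$.

If $f_1(z)$ and $f_1(zu)$ are both nonzero, then $|\widehat{b(u)}|<L$ at each of the $p$ coordinates of $z$ in $Y$. So the integral of $f_1^2$ over the set of such $z$ is at most $0.7^p\leq L^{-2}$. Let $f_2$ be zero on this set and equal to $f_1$ elsewhere. Then
\[
\frac{\|x_if_2-f_2\|}{\|f_2\|}\leq\frac{\pi\sqrt p+2}{L\sqrt{1-L^{-2}}}<\varepsilon .
\]
Approximating $f_2$ from below, we obtain a simple function $f\geq0$, nonzero exactly on a set $B$ of finite measure, such that $B\cap Bu^{-1}=\emptyset$ and
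\begin{equation}\label{eq:rayleigh}
\langle x_if,f\rangle>(1-\varepsilon^2/2)\|f\|^2\qquad(1\leq i\leq k).
\end{equation}

\emph{Step 2: a finite graph.} Write $u=u_1\cdots u_q$ as a product of letters. Partition $B$ into finitely many classes $P$ according to the value of $f(z)$ and the set
\[
J(z)=\{m: 0\leq m\leq q,\ zu_{m+1}\cdots u_q\in B\}.
\]
We always have $q\in J(z)$ and $0\notin J(z)$.

For a large $M$, take $\lceil M\nu(P)\rceil$ vertices of each color $P$. Draw $\lfloor M\nu(P\cap P'x_i^{-1})\rfloor$ edges labelled $x_i$ from vertices of color $P$ to vertices of color $P'$. Since $\nu$ is invariant, there are enough vertices to do this so that edges with the same label have distinct origins and distinct termini. Call the resulting graph $\Delta$.

If $u_m$ can be read from a vertex of color $P$ to one of color $P'$, then $m-1\in J(P)$ if and only if $m\in J(P')$. Hence $u$ cannot be read in $\Delta$.

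Each component $\Delta_c$ of $\Delta$ embeds in the Schreier graph $K_c\backslash\F$, where $K_c\leq\F$ is its fundamental group. Give each vertex of color $P$ the value $f(P)$, and extend by zero to a function $\tilde f$ on $\bigsqcup_cK_c\backslash\F$. As $M\to\infty$,
\[
\|\tilde f\|^2=M\|f\|^2+O(1),\qquad
\langle x_i\tilde f,\tilde f\rangle\geq M\langle x_if,f\rangle-O(1).
\]
So $\tilde f$ satisfies \eqref{eq:rayleigh} for large $M$.

\emph{Step 3: passing to $\Gamma$.} The axis of a nontrivial element of $K_c$ can be read in $\Delta_c$, so $K_c\cap\ker\rho=1$. Thus $\rho(K_c)$ is free. It has infinite index, because an infinite group with Property~$(T)$ is not virtually free. Hence $\ell^2(\bigsqcup_c\rho(K_c)\backslash\Gamma)$ has no nonzero invariant vector.

Define a vector $\xi$ in this space by taking the $\ell^2$-norm of $\tilde f$ on each fiber of the maps $K_c\backslash\F\to\rho(K_c)\backslash\Gamma$. Then $\|\xi\|=\|\tilde f\|$, and the triangle inequality in each fiber gives
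\[
\|\rho(x_i)\xi-\xi\|\leq\|x_i\tilde f-\tilde f\|<\varepsilon\|\xi\|.\qedhere
\]
\end{proof}

\section{Random automorphisms}

In this section $k\geq3$. Let $\theta_1,\theta_2,\ldots$ be independent uniform Nielsen moves, and put
\[
\phi_t=\theta_1\cdots\theta_t,\qquad\alpha_t=\phi_t^{-1},\qquad D_t=D(\alpha_t).
\]
The product replacement walk started at $\rho$ is $\rho\phi_t=\rho\alpha_t^{-1}$.

\begin{lemma}[The exponent]\label{lem:exponent}
Almost surely $\frac1t\log D_t$ converges to a constant $\gamma_k$, and $\frac1{9k}<\gamma_k<\frac1k$.
\end{lemma}

\begin{proof}
By \eqref{eq:submult} and Kingman's subadditive theorem, the limit exists and equals $\lim\frac1t\mathbb E\log D_t$. In this expectation we may replace $\alpha_t$ by $\phi_t$, which has the same law. Each move multiplies the expectation of $\sum_i|\phi_t(x_i)|$ by at most $1+1/k$. So $\gamma_k\leq\log(1+1/k)<1/k$ by Jensen's inequality.

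Let $\chi:\F\to\mathbb R$ be the homomorphism with $\chi(x_i)=1$ for all $i$, and put $v_t=(\chi(\phi_t(x_i)))_i\in\mathbb R^k$. Since $\chi$ is a cocycle, $D(\phi_t)\geq\|v_t\|_2/\sqrt k$. A move adds one coordinate of $v_t$ to another, or subtracts it.

Consider a unit vector and two of its coordinates, with squares $p$ and $q$, and put $s=p+q\leq1$. There are four such operations on these two coordinates. The product of the four resulting squared norms is
\begin{multline*}
\bigl((1+p)^2-4pq\bigr)\bigl((1+q)^2-4pq\bigr)\\
=(1+s)^2-(6+6s+4s^2)pq+25(pq)^2 .
\end{multline*}
This decreases with $pq$ on $[0,s^2/4]$, so it is at least $(1+s-\frac34s^2)^2\geq(1+\frac s4)^2$. The mean of the logarithms of the four norms is therefore at least $\frac14\log(1+\frac s4)\geq\frac s4\log\frac54$. The mean of $s$ over all pairs of coordinates is $2/k$. Hence $\gamma_k\geq\frac1{2k}\log\frac54>\frac1{9k}$.
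\end{proof}

Write $\ell(g)$ for the translation length of $g$ on the Cayley tree. A \emph{piece} of $g\neq1$ is a word of length at most $\ell(g)$ that can be read, in either direction, on the axis of $g$. Call $\alpha\in\Aut(\F)$ \emph{$r$-balanced} if, after composing $\alpha$ with an inner automorphism, every $\alpha(x_i)$ is a product of at most $r$ pieces of $\alpha(a)$.

We use the following result. Let $T_t$ be the Cayley tree with $\F$ acting through $\alpha_t$. By Horbez \cite[Theorem~0.1 and Section~2]{Horbez}, almost surely every limit point of $(T_t)$ in compactified Outer space is a free arational $\mathbb R$-tree. By Reynolds \cite[Theorem~1.1]{Reynolds}, such a tree is \emph{indecomposable}. This means that for any nondegenerate arcs $I,J$ there are translates $g_1I,\ldots,g_qI$ covering $J$ such that every $g_iI\cap g_{i+1}I$ is nondegenerate. In particular its orbits are dense.

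\begin{proposition}\label{prop:balanced}
Almost surely there is an $r$ such that $\alpha_t$ is $r$-balanced for all large $t$.
\end{proposition}

\begin{proof}
Fix a sample path with the above property. By compactness, it suffices to find such an $r$ along any subsequence for which rescaled trees $\lambda_t^{-1}T_t$ converge to a tree $T$. The action on $T$ is free with dense orbits, so it has arbitrarily small positive translation lengths. Hence $\lambda_t\to\infty$.

Take $o$ on the axis of $a$ in $T$, and let $I=[o,ao]$. For each $i$, apply indecomposability to an arc $J$ that has nondegenerate intersection with both $I$ and $x_iI$. This gives a chain of translates of $I$, starting with $I$ and ending with $x_iI$, in which consecutive members have nondegenerate intersection. Let $r$ bound the number of members of each of these $k$ chains.

The convergence also holds in the equivariant Gromov topology \cite{Paulin}. So there are $o_t\in T_t$ with $d(o_t,go_t)/\lambda_t\to d(o,go)$ for every $g\in\F$. The distance from $o_t$ to the axis of $a$, divided by $\lambda_t$, tends to zero. We may therefore take $o_t$ to be a vertex of that axis. Put $I_t=[o_t,ao_t]$.

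In a tree, the length of the intersection of two segments is a continuous function of the distances between their endpoints. So, for large $t$, consecutive members of the corresponding chains of translates of $I_t$ still meet. Thus $o_t$ is joined to $x_io_t$ by at most $r$ subsegments of translates of $I_t$, with vertices as endpoints. Their labels are pieces of $\alpha_t(a)$. Viewing the vertex $o_t$ as an element of $\F$, the product of these labels is $o_t^{-1}\alpha_t(x_i)o_t$.
\end{proof}

\begin{lemma}[Stretching an unavoidable word]\label{lem:stretch}
Suppose that $a^m$ is unavoidable for $\rho$, that $\alpha$ is $r$-balanced, and that $m\geq2kr+2$. Then some word $u$ with $\hl u\geq D(\alpha)/r$ is unavoidable for $\rho\alpha^{-1}$.
\end{lemma}

\begin{proof}
Inner automorphisms change neither $D(\alpha)$ nor $\ker(\rho\alpha^{-1})=\alpha(\ker\rho)$. So assume that each $\alpha(x_i)$ is a product of at most $r$ pieces of $\alpha(a)$. One of these pieces, $u$, has $\hl u\geq D(\alpha)/r$. Moreover
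\[
L:=\sum_i|\alpha(x_i)|\leq kr\,\ell(\alpha(a)).
\]
We use bounded cancellation (cf.\ \cite[Lemma~3.1]{BFH}): if a vertex $g$ lies on $[g',g'']$, then $\alpha(g)$ is within $L$ of $[\alpha(g'),\alpha(g'')]$. Indeed, after subdivision, the map of Cayley trees induced by $\alpha$ is a composition of at most $L$ Stallings folds, each of which adds at most $1$ to this distance.

Let $1\neq w\in\ker\rho$. After conjugating $w$, its axis contains the vertices $1$ and $a^m$. Apply bounded cancellation to $[w^{-N},w^N]$ and let $N\to\infty$. We find that $1$ and $\alpha(a)^m$ are within $L$ of the axis of $\alpha(w)$. The segment $[1,\alpha(a)^m]$ contains $m$ periods of the axis of $\alpha(a)$. So the axes of $\alpha(w)$ and $\alpha(a)$ share a segment of length at least $m\,\ell(\alpha(a))-2L\geq2\ell(\alpha(a))$. Every piece of $\alpha(a)$, and in particular $u$, can be read on it.
\end{proof}

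\section{The arithmetic input}

The important point in the next statement is that the number of moves does not depend on the tuple.

\begin{proposition}\label{prop:reach}
Let $\Gamma$ be a linear group that is not virtually solvable. Let $\rho:\F\to\Gamma$ be an epimorphism with $\rho(A)$ Zariski dense in $\Gamma$, and put $\cO=\rho\SAut(\F)$. For every $m\geq1$ there is an $L$ such that each element of $\cO$ is within $L$ Nielsen moves of one for which $a^m$ is unavoidable.
\end{proposition}

We may work over a countable algebraically closed field $\Bbbk$, and we may replace $\Gamma$ by a quotient. Let $\mathbf H$ be the Zariski closure of $\Gamma$. Let $G^0\neq1$ be the adjoint group of the quotient of $\mathbf H^0$ by its solvable radical, and let $G$ be the image of $\mathbf H$ in $\Aut(G^0)$. Then $G=G^0\rtimes Q$, where $Q$ is a group of diagram automorphisms. From now on $\Gamma\leq G(\Bbbk)$, and $\rho(A)$ is dense in $G$.

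After multiplying $a$ by an element of $A$, we may assume that $\rho(a)\in G^0$. Let $C$ be the connected component of $G^k$ that contains $\rho$, and put $A^0=A\cap\rho^{-1}(G^0)$.

Write $V(\lambda)$ for the irreducible $G^0$-module of highest weight $\lambda$. If $\lambda$ is $Q$-invariant, this module extends to $G$, with $Q$ fixing a highest weight vector. This way of treating disconnected groups follows \cite{BG07}.

The first lemma combines an exchange argument in the style of \cite{Gilman} with the escape argument of \cite{EMO}.

\begin{lemma}[Escape]\label{lem:escape}
For every proper closed subset $Z\subset C$ there is an $r$ such that each element of $\cO$ is within $r$ moves of a point of $C\setminus Z$.
\end{lemma}

\begin{proof}
We first show that the Zariski closure $X$ of $\cO$ contains $C$. The variety $X$ is invariant under Nielsen moves. So if all entries but one of a point of $X$, over any extension field, generate a dense subgroup, then the remaining entry may be changed arbitrarily within $X$.

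Put $s_i=\rho(x_i)$, and let $(z_1,\ldots,z_k)$ be a generic point of $C$. A tuple generates a dense subgroup if and only if evaluation at words is injective on each finite-dimensional subspace of $\Bbbk[G]$. For each subspace this is an open condition. Hence every tuple $(z_1,\ldots,z_i,s_{i+1},\ldots,s_{k-1})$ generates a dense subgroup, as it specializes to $(s_1,\ldots,s_{k-1})$.

Start at $\rho$. For $i=1,\ldots,k-1$ in turn, change the last entry to $z_i$, and then change the $i$th entry to $z_i$. Finally change the last entry to $z_k$. All these changes stay within $X$, so $C\subseteq X$.

Thus $\cO$ meets $C\setminus Z$. Let $X_r$ be the set of points of $G^k$ that are not within $r$ moves of $C\setminus Z$. These sets are closed and decreasing, so they stabilize. Their intersection misses $\cO$, and hence so does some $X_r$.
\end{proof}

\begin{lemma}[Traces]\label{lem:traces}
Let $V$ be a finite-dimensional space over an algebraically closed field. Let $\Lambda\leq\GL(V)$ be generated by a finite set $Y$, and suppose that $\Lambda$ contains a basis $(h_i)$ of $\End V$. Then the field $E$ generated by $\tr\Lambda$ is generated by the traces of the elements
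\[
h_i,\qquad h_ih_{i'},\qquad h_ih_{i'}h_{i''},\qquad h_iy\quad(y\in Y).
\]
The set $\tr\Lambda$ lies in a finitely generated subring of $E$, and it is finite only if $\Lambda$ is. In a suitable basis of $V$, the group $\Lambda$ has entries in the algebraic closure $\overline E$.
\end{lemma}

\begin{proof}
Let $E'$ be generated by the listed traces, and let $\mathcal A$ be the $E'$-span of the $h_i$. The trace form is nondegenerate. So $g\in\End V$ is determined by the numbers $\tr(h_ig)$, and lies in $\mathcal A$ exactly when they lie in $E'$. Hence $\mathcal A$ is a finite-dimensional algebra containing $Y$, and so it contains $\Lambda$. This gives $E=E'$.

The structure constants of $\mathcal A$, the coordinates of the elements of $Y^{\pm1}$ and the traces of the $h_i$ generate a ring containing $\tr\Lambda$. Finally, $\mathcal A$ is an $E$-form of $\End V$, so it splits over $\overline E$.
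\end{proof}

Let $\Omega$ be an algebraically closed extension of $\Bbbk$ with a non-archimedean absolute value $\|\cdot\|$. A matrix over $\Omega$ is \emph{proximal} if it has exactly one eigenvalue of largest absolute value, counted with multiplicity. Over local fields the next lemma goes back to Abels, Margulis and Soifer \cite{AMS}. We give a proof that does not use compactness.

\begin{lemma}[Simultaneous proximality]\label{lem:proximal}
Let $\Lambda\leq G^0(\Omega)$ be Zariski dense, and let $V_1,\ldots,V_s$ be irreducible $G^0$-modules. If for each $i$ some $g_i\in\Lambda$ is proximal on $V_i$, then some element of $\Lambda$ is proximal on all the $V_i$.
\end{lemma}

\begin{proof}
Let $\Pi_{il}$ be the spectral projection of $g_i$ on $V_l$ for the eigenvalues of largest absolute value, and let $\mu_{il}$ be one such eigenvalue. For $u_1,\ldots,u_s\in\Lambda$ and $N\geq0$ put
\[
M_l(N)=\prod_{i=1}^s\bigl(\mu_{il}^{-N}g_i^N\Pi_{il}\,u_i\bigr)\in\End V_l,
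\qquad\tau(N)=\prod_{l=1}^s\tr M_l(N).
\]
The matrices $M_l(N)$ are bounded and have rank at most one. Since $G^0$ is connected and spans each $\End V_l$, we can choose the $u_i$ so that $\tau(0)\neq0$.

The sequence $\tau$ satisfies a linear recurrence whose characteristic roots all have absolute value one. Running it backwards and using the ultrametric inequality, we see that $\|\tau(N)\|\geq\|\tau(0)\|$ for infinitely many $N$. For these $N$, each $\|\tr M_l(N)\|$ is bounded away from zero.

Up to a scalar, $g_1^Nu_1\cdots g_s^Nu_s$ acts on $V_l$ as $M_l(N)+o(1)$. The characteristic polynomial of this matrix is $X^d-\tr M_l(N)X^{d-1}+o(1)$, where $d=\dim V_l$. So it is proximal for all sufficiently large $N$ of the above kind.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reach}]
Call a tuple \emph{good} if $a^m$ is unavoidable for it, and suppose that there is no such $L$. There are only countably many proper closed subsets of $C$. By Lemma~\ref{lem:escape}, we can find $\rho_j\in\cO\cap C$ that eventually leave each of them, and such that no good tuple is within $j$ moves of $\rho_j$.

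Fix a nonprincipal ultrafilter $\cU$ on the indices $j$. ``Almost all'' and limits refer to $\cU$. Over the ultrapower $\Omega=\Bbbk^{\cU}$, the sequence $(\rho_j)$ defines a generic point $\rho_\infty$ of $C$. As in Lemma~\ref{lem:escape}, $\rho_\infty(A)$ is dense in $G$, so $\rho_\infty(A^0)$ is dense in $G^0$. We will find a single element of $\SAut(\F)$ that makes almost all $\rho_j$ good. This is a contradiction.

\emph{Step 1: an absolute value for which $A$ is unbounded.}
Let $V$ be the $G$-module whose highest weight is the sum of the positive roots. Let $K\subseteq\Bbbk$ and $E\subseteq K^{\cU}$ be the trace fields of $\Gamma$ and of $\rho_\infty(\F)$ on $V$.

Choose $h_i\in A^0$ whose images under $\rho_\infty$, and hence under almost all $\rho_j$, form a basis of $\End V$. Apply Lemma~\ref{lem:traces} to the generators $x_1,\ldots,x_{k-1},ax_1$. We obtain a finite set $P$, consisting of elements of $A$ and the elements $h_iax_1$, such that $\tr\rho_\infty(P)$ generates $E$ and $\tr\rho_j(P)$ generates $K$ for almost all $j$.

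The field $K$ is infinite and finitely generated. So it is either a number field or a finite extension of a rational function field $K_0(z)$. In the second case we use the places that are trivial on $K_0$. In both cases we have a product formula and a logarithmic height $\operatorname{ht}$. By Lemma~\ref{lem:traces}, there is a finite set $\Sigma$ of places outside which all traces of $\Gamma$ have absolute value at most one. Put
\[
R_j=\max_{p\in P,\ v\in\Sigma}\log^+|\tr\rho_j(p)|_v .
\]

In the function field case the traces $\tr\rho_j(p)$ cannot all be algebraic over $K_0$, since they generate $K$. As the places are discrete, $R_j$ is bounded below by a positive constant. In the number field case $R_j\to\infty$. Otherwise Northcott's theorem would give $E\subseteq K$, whereas $\tr\rho_\infty(a)\notin\Bbbk$ because $\rho_\infty(a)$ is generic in $G^0$.

The heights of the $\tr\rho_j(p)$ are $O(R_j)$. The height inequalities for sums, products and inverses now give $\operatorname{ht}(y_j)=O(R_j)$ for every $(y_j)\in E$.

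Choose $p$ and $v$ that attain $R_j$ for almost all $j$, and extend $|\cdot|_v$ to $\overline K$. We have $\log^+|y_j|_v=O(R_j)$ for elements of $E$. Bounding roots of polynomials by their coefficients gives the same for elements of $\overline E\subseteq\overline K^{\cU}$. Therefore
\[
\|y\|=\lim|y_j|_v^{1/R_j}
\]
is an absolute value on $\overline E$. It is non-archimedean, because either $v$ is or $R_j\to\infty$. Extend it to $\Omega$ in any way.

By construction $\|\tr\rho_\infty(p)\|>1$. We may assume that $p\in A$. Indeed, $h_iax_1$ is the image of $x_1$ under the composition of $a\mapsto h_ia$ with $x_1\mapsto ax_1$. Both automorphisms preserve $C$, so we can apply their composition to all the $\rho_j$ and keep $\rho_\infty$ generic. Taking a power of $p$, we obtain an element of $\rho_\infty(A^0)$ with an eigenvalue on $V$ of absolute value greater than one.

\emph{Step 2: a proximal element in general position.}
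In this step we omit $\rho_\infty$ from the notation. The semisimple part of $g\in A^0$ is conjugate to an element $g'$ of the standard maximal torus with $\|\beta(g')\|\geq1$ for all simple roots $\beta$. Let $\Theta(g)$ be the set of $\beta$ for which the inequality is strict.

The element $g$ is proximal on $V(\lambda)$ if and only if the support of $\lambda$ lies in $\Theta(g)$. Indeed, the simple reflections of $\lambda$ are weights, and every weight other than $\lambda$ is at most $\lambda-\beta$ for some $\beta$ in the support. The latter holds in every characteristic, as it holds for the Weyl module.

Let $\Theta=\bigcup_{g\in A^0}\Theta(g)$. This set is nonempty by Step~1. It is $Q$-invariant, since $A$ normalizes $A^0$ and maps onto $Q$. Let $\omega_\beta$ be the fundamental weights, and let $c_0$ be the index of the root lattice in the weight lattice. Lemma~\ref{lem:proximal}, applied to the modules $V(c_0\omega_\beta)$ with $\beta\in\Theta$, gives $w\in A^0$ with $\Theta(w)=\Theta$. The set $\Theta(w^{-1})\subseteq\Theta$ has the same cardinality, so it also equals $\Theta$. Hence $w$ and $w^{-1}$ are proximal on the $G$-module
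\[
W=V\Bigl(c_0\sum_{\beta\in\Theta}\omega_\beta\Bigr).
\]

Let $\Pi_+$ and $\Pi_-$ be the spectral projections for the top eigenvalues of $w$ and $w^{-1}$. They are simultaneously conjugate under $G^0(\Omega)$ to the projections $\Pi^0_\pm$ onto the highest and lowest weight lines, which are defined over $\Bbbk$. Each letter $c\in\{x_1^{\pm1},\ldots,x_k^{\pm1}\}$ is generic in a coset of $G^0$, and that coset spans $\End W$. So $\Pi^0_\epsilon c\,\Pi^0_\delta\neq0$ for all signs $\epsilon,\delta$. As $A^0$ is dense in $G^0$, we may conjugate $w$ in $A^0$ so that
\begin{equation}\label{eq:transverse}
\Pi_\epsilon\,c\,\Pi_\delta\neq0
\end{equation}
for all letters $c$ and all signs.

Call $(\epsilon,c,\delta)$ \emph{admissible} if $c$ is a letter, or if $c=1$ and $\epsilon=\delta$. Then \eqref{eq:transverse} holds for all admissible triples.

\emph{Step 3: ping-pong for $\rho_j$.}
The eigenvalues of $\rho_\infty(\F)$ on $V$ lie in $\overline E$, and the weights of $V$ span a subgroup of finite index in the root lattice. Passing to powers that lie in $G^0$, we see that the eigenvalues on $W$ also lie in $\overline E$. By Lemma~\ref{lem:traces}, we can choose a basis of $W$ over $\Omega$ in which $\rho_\infty(\F)$ has entries in $\overline E$. For almost all $j$, this gives a basis in which $\rho_j(\F)$ has entries in $\overline K$.

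Over $\overline E$, write $\Pi_\epsilon=f_\epsilon(\cdot)e_\epsilon$, with a vector $e_\epsilon$ and a linear form $f_\epsilon$. For $N\geq1$ we have
\[
\rho_\infty(w)^{\epsilon N}=\mu_\epsilon^N(\Pi_\epsilon+B_\epsilon^N),
\]
where $B_\epsilon^N\to0$. Also $\|\mu_\epsilon\|>1$, since $\rho_\infty(w)$ has determinant one.

Now pass to the $j$th components, keeping the same notation. Use the sup norm for $|\cdot|_v$ and the associated operator norms. There is a constant $s$ such that, for almost all $j$, the number $M=\exp(sR_j)$ satisfies $M\geq2$ and
\[
|e_\epsilon|,\ |f_\epsilon|,\ |c|\leq M,\qquad|f_\epsilon(ce_\delta)|\geq M^{-1}
\]
for all admissible triples. We can then fix $N$, independently of $j$, such that $|B_\epsilon^N|\leq M^{-9}$ and $|\mu_\epsilon^N|\geq M^3$ for almost all $j$.

Let $(\epsilon,c,\delta)$ be admissible and let $|\zeta|\leq1/(2M^3)$. The vector $y=c(e_\delta+\zeta)$ satisfies $|y|\leq2M^2$ and $|f_\epsilon(y)|\geq1/(2M)$. Hence
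\[
w^{\epsilon N}c\,(e_\delta+\zeta)=\mu_\epsilon^Nf_\epsilon(y)\,(e_\epsilon+\zeta'),
\]
where $|\mu_\epsilon^Nf_\epsilon(y)|\geq2$ and $|\zeta'|\leq4M^{-6}\leq1/(2M^3)$. Moreover $|e_\epsilon+\zeta'|\geq1/(2M)$, since $f_\epsilon(e_\epsilon)=1$. It follows that $\rho_j$ maps every nonempty product
\begin{equation}\label{eq:product}
\prod_{i=1}^qw^{\epsilon_iN}c_i,
\qquad(\epsilon_i,c_i,\epsilon_{i+1})\text{ admissible for all }i\bmod q,
\end{equation}
to an element with unbounded powers. In particular, no such product lies in $\ker\rho_j$.

\emph{Step 4: two substitutions.}
Let $\psi$ fix $A$ pointwise and send $a$ to $w^Naw^N$. Suppose that the axis of $g\neq1$ has no two consecutive letters from $A$. Then $g$ is conjugate to a product $\prod_ia^{\epsilon_i}c_i$ in which all triples $(\epsilon_i,c_i,\epsilon_{i+1})$ are admissible. So $\psi(g)$ is conjugate to a product \eqref{eq:product}. Hence every nontrivial element of $\ker(\rho_j\psi)$ has two consecutive letters from $A$ on its axis.

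Let $\eta$ fix $a$ and send $x_i$ to $a^{im}x_ia^{im}$ for $i<k$. Consider a subword $x_i^\epsilon a^qx_l^\delta$ of an axis, with $i,l<k$. Under $\eta$, the exponent between these two letters becomes $q+(\epsilon i+\delta l)m$. If the letters are mutually inverse, this equals $q\neq0$. So no letters from $A$ cancel. If $q=0$, the new exponent is a nonzero multiple of $m$.

Thus $a^m$ can be read on the axis of every nontrivial element of $\eta(\ker(\rho_j\psi))=\ker(\rho_j\psi\eta^{-1})$. So $\rho_j\psi\eta^{-1}$ is good for almost all $j$. Since $\psi,\eta\in\SAut(\F)$ do not depend on $j$, this is the desired contradiction.
\end{proof}

\section{Long tuples and generating pairs}

The next proposition reduces case (b) of Theorem~\ref{thm:main} to case (a) for a quotient.

\begin{proposition}\label{prop:long}
Let $\Gamma\leq\GL_n(F)$ be an infinite group with Property~$(T)$, and let $S$ be a finite generating set. There are a linear representation $\sigma$ of $\Gamma$ with infinite image and a subset $S'\subseteq S$ with $|S'|<7n$ such that $\sigma(\langle S'\rangle)$ is Zariski dense in $\sigma(\Gamma)$.
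\end{proposition}

\begin{proof}
Take $F$ algebraically closed. Since $\Gamma$ is not virtually unipotent, it has infinite image on some composition factor of $F^n$. So we may assume that $\Gamma$ is irreducible. Its finite-index subgroups have finite abelianization. Hence $\det\Gamma$ is finite, and the identity component of the Zariski closure of $\Gamma$ is semisimple.

By Laffey's theorem \cite[Theorem~3.3]{BF}, an irredundant generating set of the algebra $M_n(F)$ has at most $2n-1$ elements. So some $S_1\subseteq S$ with $|S_1|\leq2n-1$ generates an irreducible group $H$.

We claim that $S_1$ together with at most $n$ further elements of $S$ generates an infinite group. Suppose not. By Lemma~\ref{lem:traces}, with a basis taken from $H$, we may assume that $\Gamma\leq\GL_n(K)$ for a finite extension $K$ of the prime field. As $\Gamma$ is infinite, $K$ is a number field.

For each complex embedding of $K$, the finite group $H$ preserves a positive Hermitian form that is unique up to a scalar. Every finite group $\langle H,s\rangle$ with $s\in S$ preserves it, and therefore so does $\Gamma$. At a finite place $v$, any $n$ elements of $S$ have a common fixed point in the building of $\operatorname{PGL}_n(K_v)$, which has dimension $n-1$. By Helly's theorem for $\operatorname{CAT}(0)$ complexes (see \cite{Farb}), all elements of $S$ have one. As $\det\Gamma$ is finite, $\Gamma$ is bounded at every place. Its traces are thus algebraic integers of $K$ with bounded conjugates. There are finitely many of these, so $\Gamma$ is finite. This contradiction proves the claim.

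Let $J$ be the Zariski closure of the infinite irreducible subgroup just found. Then $J^0$ is reductive and nontrivial. As long as some element of $S$ does not normalize $J^0$, adjoin it. Each such step enlarges $J^0$.

To count the steps, let $l(J^0)$ be the largest length of a chain of subgroups in the Weyl group of $J^0$. The Weyl group of a connected reductive subgroup is a subquotient of the Weyl group of the larger group. If the subgroup is proper and the ranks are equal, it is a proper subgroup, since it has fewer reflections. So $\operatorname{rank}J^0+l(J^0)$ increases at each step. Chains of subgroups of $\Sym(n)$ have length at most $3n/2$ \cite{CST}. Comparing with $\GL_n$, we see that there are at most $5n/2$ steps.

At the end $J^0$ is normalized by $\Gamma$, and so it is semisimple. Let $\sigma$ be the resulting map from $\Gamma$ to the linear algebraic group $\Aut(J^0_{\mathrm{ad}})$. The closure of the image of our subgroup contains the identity component $J^0_{\mathrm{ad}}$. The component group acts faithfully on a Dynkin diagram with fewer than $n$ vertices. So at most $3n/2$ further elements of $S$ give a dense subgroup of $\sigma(\Gamma)$. In total we have used at most $(2n-1)+n+\frac{5n}2+\frac{3n}2<7n$ elements.
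\end{proof}

We next show that the theorem has no analogue for $k=2$. The braid group $B_4$ was used to construct characteristic quotients of the free group of rank two by Chen, Lubotzky and Tiep \cite{CLT}.

\begin{proposition}\label{prop:pair}
There are an infinite linear group $\Gamma$ with Property~$(T)$ and a generating pair $S$ such that all pairs obtained from $S$ by Nielsen moves have the same Kazhdan constant.
\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the standard generators of $B_4$. The subgroup
\[
\F=\langle\sigma_1\sigma_3^{-1},\ \sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}\rangle
\]
is normal and free of rank two, and conjugation by $B_4$ induces all of $\SAut(\F)$ \cite{DFG}.

Forgetting the last strand maps the pure braid group $P_4$ onto $P_3/Z(P_3)$, which is free on $\sigma_1^2,\sigma_2^2$. Compose this with an epimorphism onto the two-generator group $\Lambda=\SL_3(\mathbb Z)$. Let $M_1,\ldots,M_s$ be the distinct $B_4$-conjugates of the kernel, and put
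\[
\Gamma=\F/(\F\cap M_1\cap\cdots\cap M_s).
\]
The subgroup factored out is $\SAut(\F)$-invariant. So, if $S$ is the image of the basis, every pair obtained from $S$ by Nielsen moves is the image of $S$ under an automorphism of $\Gamma$. All these pairs have the same Kazhdan constant.

Every nontrivial normal subgroup of $\Lambda$ has finite index. Consequently $M_l\not\leq M_i$ for $l\neq i$, and the commutator of two nontrivial normal subgroups of $\Lambda$ is nontrivial. The element $\sigma_1^2\sigma_3^{-2}$ of $\F\cap P_4$ has nontrivial image in $\Lambda$. Being normal in $B_4$, the group $\F\cap P_4$ therefore lies in no $M_i$.

Fix $i$ and take the iterated commutator of $\F\cap P_4$ with all the $M_l$, $l\neq i$. It lies in $\F$ and in each of these $M_l$, and its image in $P_4/M_i$ has finite index. So the image of $\F\cap P_4$ has finite index in $\prod_iP_4/M_i\cong\Lambda^s$. This image is isomorphic to a finite-index subgroup of $\Gamma$. Hence $\Gamma$ is infinite, is linear, and has Property~$(T)$.
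\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho:\F\to\Gamma$ correspond to $S$, so that $S_t$ corresponds to $\rho_t=\rho\alpha_t^{-1}$. By Lemma~\ref{lem:exponent}, it suffices to prove \eqref{eq:two-sided}. The lower bound is Lemma~\ref{lem:lower}.

After renumbering the entries, there is a linear representation $\sigma$ with infinite image such that $\sigma\rho(A)$ is Zariski dense in $\sigma(\Gamma)$. In case (a) it is the given representation, and in case (b) it comes from Proposition~\ref{prop:long}. The group $\sigma(\Gamma)$ is infinite and has Property~$(T)$, so it is not virtually solvable.

Let $p_r$ be the probability that $\alpha_t$ is $r$-balanced for all large $t$. By Proposition~\ref{prop:balanced}, $p_r\to1$ as $r\to\infty$. Fix $r$, put $m=2kr+2$, and let $s$ be the first time at which $a^m$ is unavoidable for $\rho_s$.

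Apply Proposition~\ref{prop:reach} to $\sigma\rho$. It gives an $L$ such that, whatever its past, the walk reaches such a tuple within the next $L$ steps with probability at least $(4k(k-1))^{-L}$. So the stopping time $s$ is almost surely finite.

By the strong Markov property, with probability $p_r$ the automorphisms
\[
\alpha_t\alpha_s^{-1}=(\theta_{s+1}\cdots\theta_t)^{-1}
\]
are $r$-balanced for all large $t$. On this event, apply Lemma~\ref{lem:stretch} to $\rho_s$. For all large $t$ it gives a word $u_t$ that is unavoidable for $\rho_t$ and, by \eqref{eq:submult}, satisfies
\[
\hl{u_t}\geq\frac{D(\alpha_t\alpha_s^{-1})}r\geq\frac{D_t}{rD_s}.
\]
The right side tends to infinity almost surely, and $D_t\leq2^t$. The function $\sqrt{\log x}/x$ decreases for $x\geq2$. So Proposition~\ref{prop:upper} yields
\[
\kappa(\rho_t)\leq\frac{26\,rD_s\sqrt t}{D_t}
\]
for all large $t$. Thus the upper bound in \eqref{eq:two-sided} holds for some $C$ with probability at least $p_r$. As $r$ was arbitrary, it holds almost surely.
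\end{proof}

\end{document}
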